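# Twisted and graded $D_{n+1}^{(2)}$ reflection K-matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the boundary Yang–Baxter equation for the $D_{n+1}^{(2)}$ vertex models, $n\ge2$, with an arbitrary grading and a non-resonant Reshetikhin twist. Every invertible meromorphic solution belongs to one of five explicit types, and we determine which twists admit each type. The solutions are not assumed regular or even, and $q$ may be a root of unity.

## 1 Introduction

An integrable boundary of a vertex model is described by a solution $K$ of the reflection equation (RE) [1, 2]. For Jimbo's $D_{n+1}^{(2)}$ R-matrix [3], Martins and Guan found block-diagonal solutions [4]. Lima-Santos then proposed a classification into three types, the main one having $n+2$ parameters and no zero entries [5, 6]. That list is incomplete: Nepomechie and Pimenta found further solutions, which they checked up to $n=10$ and conjectured for all $n$ [7].

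Galleas and Martins obtained graded versions of the model [9] from Grimm's dilute Birman–Wenzl–Murakami algebra [8]. Vieira and Lima-Santos proposed lists of K-matrices for the ungraded models of [9] and for $osp(2|2m)^{(2)}$, and gave diagonal ones for $osp(2n+2|2m)^{(2)}$ [10]. Quantum symmetric pairs provide a general construction of solutions [11, 13], and completeness was proved for $A_n^{(1)}$ in [12]. Graded results on classical affine pairs and on constant solutions appear in [14].

These works do not treat the Reshetikhin twist [15] of the $D_{n+1}^{(2)}$ model. It adds $n(n-1)/2$ continuous bulk parameters and changes the set of K-matrices. (The continuous parameters of [9] are different: they rescale the basis.)

Here we classify the invertible solutions for all gradings and for all twists outside finitely many hypersurfaces, and we prove that the list is complete. We use several known ideas: boundary crossing [16], the $2\times2$ solution of [17], Baxterization [18], Gandenberger's type-$A$ solution [19, 12], which is the matrix $S$ below, and the intertwiner argument of [20].

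Section 2 presents the equations. Section 3 lists the solutions and shows that there are no others. Section 4 discusses special cases. The appendix proves that every listed matrix solves the RE.

## 2 The reflection equations

### 2.1 The R-matrix

Put $r=n+1\ge3$ and $N=2r$. Indices are integers, and $\equiv$ denotes congruence modulo $N$. The *orbit* of $a$ is $\{a,-a\}$ modulo $N$, labelled by $|a|\in\{0,\dots,r\}$. The indices $0$ and $r$ are called *central*.

Fix $q\ne0$ with $q^4\ne1$ and put $\kappa=q-q^{-1}$. A model is given by the following $N$-periodic data.

- The weights $p_a=p_{-a}$ equal $q$ or $-q^{-1}$ for non-central $a$, and $\pm1$ for central $a$.
- The twist $\alpha_{ac}$, $|a|\ne|c|$, satisfies $\alpha_{ac}\alpha_{ca}=\alpha_{ac}\alpha_{a,-c}=1$. We also put $\alpha_{aa}=p_a$ and $\alpha_{a,-a}=p_a^{-1}$.

Choose $u_a$ with $u_0=1$, $u_{-a}=u_a^{-1}$, $u_{a+1}^2=p_ap_{a+1}u_a^2$ and $u_{a+N}=\xi u_a$, where $\xi=u_r^2$. We assume that
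$$\xi\ne1,\qquad \phi(a,b,c):=\alpha_{ab}\alpha_{bc}\alpha_{ca}\notin\{\pm q,\pm q^{-1}\}\tag{2.1}$$
for $a,b,c$ in three different orbits. The first condition makes the R-matrix regular. The second is *non-resonance*, and it holds for every twist by signs.

Let $V_x$ be spanned by vectors $e_a$ with $e_{a+N}=xe_a$. Put $\langle k\rangle_s=\sum_{j:\,k+jN>0}s^j$. This equals $1/(1-s)$ for $0<k\le N$ and $s/(1-s)$ for $-N<k\le0$. With $s=x/y$, define $\check R:V_x\otimes V_y\to V_y\otimes V_x$ by
$$\check R(e_a\otimes e_c)=\alpha_{ac}\,e_c\otimes e_a+\kappa\langle c-a\rangle_s\,e_a\otimes e_c-\kappa\,\delta_{a,-c}\,u_a\!\!\sum_{b\bmod N}\!\!u_b\langle-a-b\rangle_{s/\xi}\,e_b\otimes e_{-b}.\tag{2.2}$$
If $a\equiv-c$, the representative $c=-a$ is understood.

For Jimbo's model take $p_a=q$, $p_0=p_r=1$, trivial twist, $u_a=q^{a-1/2}$ for $0<a<r$, $u_r=-q^n$ and $x=e^{2u}$. In the basis $e_n,\dots,e_1,(e_0\pm x^{-1/2}e_r)/\sqrt2,e_{-1},\dots,e_{-n}$, the matrix (2.2) is then proportional to $PR$. The graded models have $p_a=-q^{-1}$ on odd indices and $\alpha_{ac}=(-1)^{\bar a\bar c}$, where $\bar a$ is the parity.

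For a vector $W=\sum W_{ac}\,e_a\otimes e_c$ put $k_a=W_{a,-a}/u_a$ and $\nu_j=p_ju_j^2$. Define the *pairs*
$$\begin{aligned}J_{ac}&=(W_{ac},\ \alpha_{ca}W_{ca}),&&a<c<a+N,\ \ c\not\equiv-a,\\ J_j&=\big(k_{-j-1}-k_{-j},\ \nu_j(k_{j+1}-k_j)\big),&&0\le j<r.\end{aligned}\tag{2.3}$$
We call $J_j$ the *jump* at position $j$. For non-central $a$, $\check R$ multiplies $W_{aa}$ by $\rho_a(s)=p_a+\kappa s/(1-s)$. It acts on every pair by
$$(f,g)\mapsto\Big(g+\frac{\kappa f}{1-s},\ f+\frac{\kappa sg}{1-s}\Big).\tag{2.4}$$
For jumps this follows by subtracting consecutive components and using $\langle k+1\rangle_s-\langle k\rangle_s=\delta_{k\equiv0}$.

Put $\Omega=\sum u_a\,e_a\otimes e_{-a}$. From (2.4) and $\langle k\rangle_{1/s}=-\langle1-k\rangle_s$ we obtain
$$\check R(s)\check R(1/s)=\rho_1(s)\rho_1(1/s),\qquad\check R_{12}(s)\Omega_{23}=\check R_{23}(\xi/s)\Omega_{12}.\tag{2.5}$$

The Yang–Baxter equation follows. In the basis $x^{-a/N}e_a$, the difference of its two sides is rational in one spectral parameter and bounded at $0$ and $\infty$. Its residues vanish by regularity and (2.5). It also vanishes at $0$, where $\check R$ is a permutation times a diagonal matrix.

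### 2.2 Unitarity, crossing and symmetries

Let $K(x):V_{1/x}\to V_x$ be meromorphic in $\log x$, with $\det K\not\equiv0$. The RE is
$$\check R\,K_1(x)\,\check R\,K_1(y)=K_1(y)\,\check R\,K_1(x)\,\check R\tag{2.6}$$
on $V_{1/y}\otimes V_{1/x}$. We attach to $K$ the vector $W=K_1\Omega$, so that $W_{ac}=K_{a,-c}/u_c$ and $k_a=K_{aa}$. Since $k_{-r}=x^2k_r$, the jumps determine the diagonal of $K$.

A prime denotes the value at $y$. We put $\omega=1-x^2$ and $z=\lambda x$, where $\lambda^2=1/\xi$. We write $f\sim g$ when $f/g$ is a non-zero constant times an integer power of $x$.

The residue of (2.6) at $xy=1$, in the entries with rows $(a,c)$ and columns $(b,a)$, shows that $K(x)K(1/x)$ is scalar. We call this *unitarity*. The residue at $xy=\xi$ has rank one and gives the *crossing relation*
$$\check R(z^2)W(x)=\gamma(x)W(\xi/x).\tag{2.7}$$
By (2.4), the two components of a pair therefore vanish together.

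We can thus define a graph on $\mathbb Z_N$. It has an *edge* $\{a,c\}$, $|a|\ne|c|$, if $W_{ac}\ne0$. It has a *loop* $\{a,a\}$ at a non-central $a$ if $W_{aa}\ne0$. Edges and loops are called *bonds*, and $U$ is the set of vertices with a loop. An index $a$ is *single* if neither $a$ nor $-a$ lies on a bond.

Put
$$\mathbf E=(z,1),\qquad\mathbf I_p=(1,p^{-1}),\qquad\mathbf O_p=(z/p,z^{-1}),\qquad\sigma_a=\frac{1+p_az}{1+p_a}.$$
Call a non-zero pair $(f,g)$ *steep* if $f/g\propto x$, and *flat* if $f/g\propto1$ or $f/g\propto x^2$. Eliminating $\gamma$ from (2.7) shows that a steep pair is $\psi\mathbf E$ for one sign of $\lambda$. A flat pair is $\psi\mathbf I_p$ or $\psi\mathbf O_p$ with $p\in\{q,-q^{-1}\}$. In the two cases
$$\gamma\,\frac{\psi(\xi/x)}{\psi(x)}=\frac{z(1+\kappa z-z^2)}{1-z^2}\qquad\text{and}\qquad\frac{p-z^2/p}{1-z^2},\tag{2.8}$$
respectively. A loop counts as the flat pair $W_{aa}\mathbf I_{p_a}$.

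By (2.8), steep or flat pairs whose entries are related by $\sim$ are of the same kind, with the same $\lambda$ or $p$ and with proportional $\psi$. Note also that $\mathbf E$, $\sigma_a\mathbf I_{p_a}$ and $\sigma_a\mathbf O_{p_a}$ are linearly independent and have the same $\gamma$.

We use four symmetries.

- **(S1)** Conjugation by $\mathrm{diag}(\zeta^{w(a)})$, with $w$ odd and periodic, preserves solutions. If $w(a)+w(c)\ge0$ on all bonds, the limit $\zeta\to0$ deletes those with positive sum and preserves $\det K$. We say that these bonds are *switched off*.
- **(S2)** The rotation $a\mapsto a+r$ maps solutions to solutions of the rotated model. Transposition does the same for the inverse twist. It fixes the jumps and replaces $J_{ac}$ by $J_{-c,-a}/(u_au_c)$.
- **(S3)** The change $(q,p,\alpha)\to(-q,-p,-\alpha)$ leaves (2.6) unchanged. So does $(\alpha_{ac},u_a)\to(f_af_c\alpha_{ac},f_au_a)$, for periodic signs $f_a=f_{-a}$ with $f_0=1$.
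- **(S4)** If $a$ is single, all $\alpha_{ac}$ with $|c|\ne|a|$ may be replaced by $1$. The diagonal conjugation of $\check R$ that does this commutes with $K_1$.

### 2.3 The functional equations

Put
$$F^{ac}_{bd}=\alpha_{cd}K_{ad}K'_{cb}+\kappa\delta_{cd}\sum_e\langle c-e\rangle_{xy}K_{ae}K'_{eb}-\frac{\kappa\langle c+d\rangle_{zz'}}{u_cu_d}K_{a,-c}K'_{-d,b},$$
and let $\tilde F$ be $F$ with $x$ and $y$ exchanged. For $c\not\equiv-a$ and $d\not\equiv-b$, the entry $(a,c;b,d)$ of (2.6) reads
$$\alpha_{ca}F^{ca}_{bd}+\kappa\langle c-a\rangle_{x/y}F^{ac}_{bd}=\alpha_{bd}\tilde F^{ac}_{db}+\kappa\langle d-b\rangle_{x/y}\tilde F^{ac}_{bd}.\tag{2.9}$$
In (A)–(C) below, $a$ is non-central, $p=p_a$, and different letters denote different orbits.

**(A)** For non-central $b$, the entry $(a,a;-b,-b)$ is
$$\rho_a\big(\alpha_{ba}W_{ab}W'_{ab}-\kappa\langle a-b\rangle_{zz'}W_{aa}W'_{bb}\big)=\rho_b\big(\alpha_{ba}W_{ab}W'_{ab}-\kappa\langle a-b\rangle_{zz'}W'_{aa}W_{bb}\big),$$
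with $\rho$ taken at $x/y$. If $p_a=p_b$, loops at $a$ and $b$ are proportional. If $p_a\ne p_b$, then $\{a,b\}$ is an edge exactly when $a,b\in U$.

**(B)** Let $a\in U$, $(f,g)=J_{ab}/W_{aa}\ne0$ and $\beta=\alpha_{ba}^2$. The entry $(a,a;-b,-a)$ is
$$\big[(1-\beta)z'(1+z^2)+(\beta-p^{-2})z+(\beta-p^2)zz'^2\big]f'=\kappa z'\big[(p^{-1}-pzz')f-z(z'-z)g\big].$$
Non-resonance gives $\beta\ne p^{\pm2}$. If $\beta\ne1$, both roots in $z'$ of the left bracket move with $z$, and the right side cannot cancel both. Hence $\alpha_{ab}=\pm1$ and
$$J_{ab}=\frac{W_{aa}}{1-p^2z^2}\big(z(A+Bz),\ -B/p-pAz\big).$$
In particular $W_{ab}\not\sim W_{aa}$. If $J_{ab}=\psi\mathbf E$, then $W_{aa}\propto\psi\sigma_a$.

**(C)** Let $a<d<b<a+N$, $(f,g)=J_{db}$ and $\phi=\phi(a,-d,-b)^{-1}$. The entry $(a,a;-b,-d)$ is
$$\begin{aligned}&\alpha_{da}(1-zz')\big\{[(p-\phi)z'-(p^{-1}-\phi)z]W_{ad}W'_{ab}-\kappa z'W'_{ad}W_{ab}\big\}\\&\qquad=\kappa zz'\big\{(pz'-z/p)W_{aa}f'-W'_{aa}[(z'-z)g+\kappa z'f]\big\}.\end{aligned}$$
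If $a\notin U$, this forces $W_{ad}W_{ab}=0$, because $\phi\ne p^{\pm1}$. If $a\in U$ and $W_{ad}W_{ab}=0$, then $J_{db}$ is a constant multiple of $W_{aa}\mathbf I_p$.

**(D)** Let $\{a,b\}$ and $\{c,d\}$ be bonds in disjoint orbits, with no edge between them. The entry $(a,c;-b,-d)$ says that they are *compatible*:
$$\alpha_{ac}\alpha_{ad}\alpha_{bc}\alpha_{bd}=1.\tag{2.10}$$
For two edges, the entry $(a,c;-d,-b)$ gives $\langle c-a\rangle_{x/y}W_{ab}W'_{cd}=\langle d-b\rangle_{x/y}W'_{ab}W_{cd}$. Thus $W_{ab}\sim W_{cd}$. If the edges cross on the circle $\mathbb Z_N$, both are steep. If $a<b<c<d<a+N$, then $W_{ab},W_{ba},W_{cd},W_{dc}$ are proportional.

**(E)** Let $a\not\equiv b$, and let $c$ lie outside their orbits. Suppose that neither of $\pm c$ is adjacent to $a$, or that neither is adjacent to $-b$. For $b=-a$ it is enough that they are not both adjacent to $a$. The entry $(a,c;c,b)$ is then
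$$\langle c-a\rangle_{x/y}K_{ab}k'_c-\langle b-c\rangle_{x/y}K'_{ab}k_c=\sum_e\langle c-e\rangle_{xy}K'_{ae}K_{eb}.$$
Subtracting two such equations, for $c<\tilde c$, leaves $\sum_{c\le e<\tilde c}K'_{ae}K_{eb}$ on the right.

Take $b=-a$ with a non-central $a\notin U$. The sum then cannot reduce to one non-zero term. Using central values of $c$, together with (C), we obtain the *degree bound*: a non-central vertex outside $U$ has at most one neighbour, and that neighbour is non-central.

**(F)** If neither of $\pm c$ is adjacent to $a$, the entry $(a,c;a,c)$ gives
$$\sum_e\langle c-e\rangle_{xy}(K_{ae}K'_{ea}-K'_{ae}K_{ea})=0.$$

**(G)** If $c$ and $c+1$ are single, the entry $(c,c+1;c+1,c)$ says that $k_c/k_{c+1}=x(x-T)/(1-Tx)$ for a constant $T\in\mathbb C\cup\{\infty\}$.

**(H)** Let $a<b<a+N$ and $K_{ab}=\omega\psi\ne0$, and suppose that only $e=a,b$ contribute to (E). Divided by $K_{ab}K'_{ab}$, that equation has the form
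$$(1-xy)(m'-m)=(y-x)(A'+B).$$
Here $m=k_c/K_{ab}$ for $c$ *inside* ($a<c<b$), and $m=xk_c/K_{ab}$ for $c$ *outside* ($b<c<a+N$). Eliminating $A'$ between two values of $x$ shows that $\omega m$ is a quadratic polynomial. One value of $c$ on each side then gives
$$k_a=\psi x(\mu_0x+\mu_1),\qquad k_b=\psi(\mu_0+\mu_1x),\qquad k_c=k_b+\epsilon_c\,\omega\psi\cdot\begin{cases}1&\text{inside},\\x^{-1}&\text{outside},\end{cases}$$
with constants $\mu_0,\mu_1,\epsilon_c$. For a $2\times2$ block in two non-central orbits the same conclusion holds. There the entry $(a,a;a,b)$ is the inside equation with $c=a$, and it suffices.

Suppose that $\{a,b\}$ is a block with $K_{ab}K_{ba}=Z\omega^2\psi^2$, and that $c$ is single. Unitarity gives
$$Z=\epsilon_c(\epsilon_c+\mu_0)\ \text{ inside},\qquad Z=\epsilon_c(\epsilon_c-\mu_1)\ \text{ outside}.\tag{2.11}$$
If $Z\ne0$, then $k_c/\psi$ is a monomial times a quadratic with non-zero extreme coefficients. By (G), neighbouring single indices then have equal $k_c$.

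**(M)** Finally, let $K$ be a Laurent polynomial and let $m_{eg}$ be the constant term of $K_{eg}$. Multiply (2.6) by $\check R^{-1}$ on both sides and expand in $y$. The RE becomes the statement that the $\mathbb Z\times\mathbb Z$ matrix $K$ commutes with every
$$M_{cd}=\sum_{e\le c,\ g\le d}m_{eg}L_{ce}\bar L_{gd}.$$
With periodic matrix units $E_{ab}$, and for $e<c$ and $g<d$,
$$\begin{aligned}L_{cc}&=\textstyle\sum_a\alpha_{ca}E_{aa},&L_{ce}&=\kappa\big(E_{ec}-u_eu_c^{-1}E_{-c,-e}\big),\\\bar L_{dd}&=\textstyle\sum_a\alpha_{ad}E_{aa},&\bar L_{gd}&=\kappa\big(E_{dg}-u_gu_d^{-1}E_{-g,-d}\big).\end{aligned}$$

## 3 The K-matrix solutions

We specify $K$ by its bonds and jumps; those not listed are zero. Both signs of $\lambda$ are allowed. For $-r<a,c\le r$, let $S_{ac}$ equal $z$, $\sigma_a$ or $1$ according as $a<c$, $a=c$ or $a>c$.

**Type I.** Here $W_{ac}=\omega\,\theta_a\theta_cS_{ac}$ for $c\not\equiv-a$. Put $\theta_{-r}=\theta_r/\lambda$ and $\eta_j=u_j\theta_j\theta_{-j}$. There are three variants.

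(a) Fix $1\le b\le b'<r$, with $\theta_a\ne0$ for $b\le|a|\le b'$. The other $\theta_a$ vanish, except that $\theta_0$ may be non-zero if $b=1$ and $\theta_r$ may be non-zero if $b'=r-1$. For $b\le j<b'$,
$$\eta_{j+1}(p_{j+1}^{-1}-1)=\eta_j(p_j-1),\qquad J_j=\omega(\eta_{j+1}-\eta_j)\mathbf E.\tag{3.1}$$
At the two ends,
$$J_{b-1}=\omega(\eta_b\sigma_b\mathbf I_{p_b}-\eta_0\mathbf E),\qquad J_{b'}=\omega(\eta_r\mathbf E-p_{b'}\eta_{b'}\sigma_{b'}\mathbf O_{p_{b'}}).$$
These are modified in two cases.

- If $\theta_0\ne0$ and $p_0=-1$, then $\eta_0=(1-p_1^{-1})\eta_1$ and $J_0=\omega\eta_1[(1+p_1^{-1})\mathbf E-\sigma_1\mathbf I_{p_1}]$.
- If $\theta_r\ne0$ and $p_r=-1$, then $\eta_r=(1-p_n)\eta_n$ and $J_n=\omega\eta_n[p_n\sigma_n\mathbf O_{p_n}-(1+p_n)\mathbf E]$.

(b) Take (a) with $b'=b+1$, $p_b=p_{b+1}$ and $\theta_0=\theta_r=0$. Multiply the edges by a free parameter $g$, and $J_b$ by $g^2$.

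(c) Let $\eta_j=0$ for $0<j<r$ and $(\theta_0,\theta_r)\ne(0,0)$. A central $\theta_a$ may be non-zero only if $p_a=1$. The jumps are $J_0=-\omega\eta_0\mathbf E$ and $J_n=\omega\eta_r\mathbf E$.

**Type II.** Fix $l\ge0$ with $2l<r$ and $p_a=p_{a+r}$ for $|a|\le l$. For $-l\le a\le l$,
$$J_{a,a+r}\propto\omega\mathbf E,\qquad K_{a,r-a}K_{r-a,a}=Z\omega^2\ne0.$$
The jumps are $J_l=t_1\omega\mathbf E$ and $J_{r-l-1}=t_2\omega\mathbf E$, with $Z=-t_1t_2/\xi$. If $r=2l+1$, there is instead one jump $J_l=t\omega\mathbf E$, with $t$ and $Z\ne0$ independent.

**Type III.** There is one jump, $J_j=\omega\mathbf E$, and there are $m\ge0$ edges $J_{a_ic_i}\propto\omega\mathbf E$ with
$$-j\le a_1<\dots<a_m\le j<c_1<\dots<c_m<N-j.$$
Their ends lie in $2m$ different non-central orbits, and $p_{a_i}=p_{c_i}$.

**Type IV.** Fix $p\in\{q,-q^{-1}\}$ and $0\le l<l'<r$. Split $\{l+1,\dots,l'\}$ into singletons with $p_a=p$ and couples $\{a,a+1\}$ with $p_a=p_{a+1}=-1/p$. Let $a\mapsto a^*$ exchange the members of each couple.

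The singletons and their negatives carry loops $W_{aa}\propto\omega$. The couples and their negatives carry edges proportional to $\omega\mathbf I_p$. The jumps are $J_l=c\,\omega\mathbf I_p$ and $J_{l'}=c'\omega\mathbf O_p$. For $l<a\le l'$,
$$K_{a,-a^*}K_{-a^*,a}=Z\omega^2,\qquad Z=\frac{c^2}{p\nu_l}=\frac{c'^2}{p\nu_{l'}}\ne0.$$

**Type V.** Take non-central $a,b$ in different orbits, with $-r<a<r$, $0<b<r$ and $p_a=p_b=p$. The bonds are $\{a,c\}$ for $c=a,b,-b$, with $W_{ac}=\omega\theta_{ac}S_{ac}$ and $\theta$ symmetric. There is one non-zero jump $t\omega\mathbf E$:

- if $b<|a|$, it is at position $b$, and $t\theta_{aa}=-(1+p)u_b\theta_{ab}\theta_{a,-b}$;
- if $b>|a|$, it is at position $b-1$, and $t\theta_{aa}=(1+p^{-1})u_b\theta_{ab}\theta_{a,-b}$.

**Theorem.** *Assume $n\ge2$, $q^4\ne1$ and (2.1). Up to a scalar function, the invertible meromorphic solutions of (2.6) are exactly the following.*

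1. *The matrices of types II, III and IV in which any two bonds in disjoint orbits satisfy (2.10).*
2. *The matrices which are of type I or V after the sign changes (S3) have made the twist trivial between their non-single indices. This requires $\alpha_{ac}=\pm1$ and constant $\phi$ on those indices.*

We now prove that every solution is listed. The converse is in the appendix.

### 3.1 The solutions of types II, III and IV

Suppose that no edge meets $U$. By the degree bound, each row and column of $K$ has at most one off-diagonal entry. Unitarity excludes $K_{ab}K_{bc}\ne0$ for three distinct indices. So $K$ consists of blocks of size at most two, and (H) applies.

By (F), the off-diagonal entries of a block are proportional. In particular an edge $\{0,r\}$ is steep. By (H), a loop makes every non-zero jump flat.

Consider any other edge $(f,g)$, with ends in $(-r,r)$ and orbits $b<a$. Apply (H) to its two blocks. Up to a constant factor in each component:

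- $J_j=(xf,g/x)$ for $j\ge a$;
- $J_j=(g,f)$ for $j<b$, if the ends have the same sign;
- $J_j=(f/x,xg)$ for $j<b$, if the ends have opposite signs.

If such a jump is non-zero, compare its crossing relation with that of $(f,g)$. This gives $f\propto g$ in the first two cases and $f\propto x^2g$ in the third. Both the edge and the jump are then flat.

If all these jumps vanish, (H) shows that $k_r-k_0$ and $(k_0-x^2k_r)/x$ are constant multiples of both $g$ and $f/x$. The edge is then steep, provided $k_0\ne0$.

Now switch off every bond whose negative is not a bond, and call the result $K^0$. There are three cases.

**$K^0$ is diagonal.** By (G), each $k_j/k_{j+1}$ has order $0$, $1$ or $2$ at $x=0$, with order $0$ only if it equals $1$. The product over a period is $x^2$. A non-zero jump affects two of the ratios. So there is exactly one jump, and it is steep.

Hence $K$ has no loops, the jump lies between the orbits of each edge, and the edges are steep. They cross pairwise by (D), and (A) gives $p_{a_i}=p_{c_i}$. This is type III.

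**$\{0,r\}$ is an edge.** By (C) there are no loops. By (D) all edges are steep, and edges in disjoint orbits cross. So every jump lies between the orbits of every edge.

Take an edge of $K^0$ whose orbits $l<a$ have $l$ maximal. The diagonal is constant on $[-l,l]$ and on $[a,N-a]$. By unitarity, none of these indices is single in $K^0$. The crossing condition makes the edges an increasing bijection from $[1,l]$ to $[r+1,N-a]$, together with their negatives and $\{0,r\}$. So they are $\{c,c+r\}$ for $-l\le c\le l$.

By (H) for the block $\{0,r\}$, jumps occur only at $l$ and $r-l-1$. If single indices exist, (2.11) on the two sides gives
$$Z=-\frac{t_1t_2}{\nu_l\nu_{r-l-1}}=-\frac{t_1t_2}{\xi}.$$
Since $\nu_l\nu_{r-l-1}=p_0p_r\xi$, we get $p_0=p_r$. If $r=2l+1$, the same equality follows from unitarity on the blocks $\{1,r-1\}$ and $\{-1,r+1\}$. So $K^0$ is of type II.

**$0$ and $r$ are single, and $K^0$ has a bond.** An edge of $K^0$ with orbits $b<a$ has $k_0\ne k_b$ and $k_r\ne k_a$, by (2.11). There are thus jumps on both sides of it. Its ends must have the same sign, and $f\propto g$.

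By (A), (C), (D), (F) and (2.8), we may normalize all bonds of $K^0$ to multiples of $\omega\mathbf I_p$, with a common $p$. By (C) and (D), no bond in other orbits has an end between the ends of an edge.

For each non-single $a$ in $(0,r)$, (H) shows that $k_a$ is linear and that $k_a-k_0$ is a multiple of $\omega$. Hence all these $k_a$ are equal. A single index between two of them would be inside one block and outside another. It would have the same diagonal entry, contradicting (2.11).

So the non-single indices fill an interval $[l+1,l']$, edges join neighbours, and jumps occur only at $l$ and $l'$. Equation (2.11) gives the stated values of $Z$. The two blocks of a couple have equal $Z$ only if $u_{a+1}^2/u_a^2=p^{-2}$, which means $p_a=p_{a+1}=-1/p$. So $K^0$ is of type IV.

In the last two cases $K=K^0$. A deleted entry would be $\sim\omega$, by (A), (C) and (D). Then (H) would make some single entry $k_c$ of $K^0$ a monomial times a linear function, contradicting the remark after (2.11). In all cases, compatibility follows from (D).

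### 3.2 The solutions of types I and V

Now suppose that some edge meets $U$. Let $G$ be the set of vertices lying on bonds.

**Pure rows.** For $a\in U$ write
$$\frac{W_{ab}}{zW_{aa}}=\frac{A_b^+}{1-pz}+\frac{A_b^-}{1+pz},\qquad p=p_a.$$
Call the row $a$ *pure* if, for one sign of $\lambda$, all $A_b^+$ vanish. Then $W_{aa}=\theta_{aa}\psi\sigma_a$ and $J_{ab}=\theta_{ab}\psi\mathbf E$.

Suppose that $a$ has neighbours $b,d$ in different orbits. Divide (C) by $W_{aa}W'_{aa}$ and take the double residue at $z'=-z=\pm1/p$. The right side contributes nothing, and $1+p^{-2}\ne0$, so
$$(p+p^{-1}-2\phi)A_d^\mp A_b^\pm=\kappa A_d^\pm A_b^\mp.$$
This system has determinant $4(p-\phi)(p^{-1}-\phi)\ne0$, so the row is pure. Equation (C) then gives
$$J_{db}=\alpha_{da}\frac{p\phi-1}{p-1}\,\frac{\theta_{ad}\theta_{ab}}{\theta_{aa}}\,\psi\mathbf E+c\,W_{aa}\mathbf I_p\ne0.\tag{3.2}$$

Suppose instead that the neighbours of $a$ are $b$ and $-b$, or one central vertex $b$. Subtract two equations (E) for $K_{a,-a}$, with central values of $c$ enclosing one neighbour. The same double residue gives $A_{-b}^\pm A_b^\mp=0$, so the row is again pure.

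**The graph.** We claim that each $a\in U$ is adjacent to every vertex of $G$ outside its orbit. First let $a$ have a neighbour $b$, and suppose that $d\in G$ is a counterexample.

If $d$ has a neighbour $e$ with $|e|\ne|a|$, then (C) makes $\{d,e\}$ flat, with entries $\sim W_{aa}$. Neither end lies in $U$. Indeed, a loop at an end not adjacent to $a$ is proportional to $W_{aa}$ by (A), which contradicts (B). If $e\in U$ is adjacent to $a$, its row is pure and the edge is steep.

Thus, apart from a possible edge to $-a$, the vertex $d$ lies on at most one bond $\{d,e\}$, which may be a loop. Apply (E) to $K_{a,-d}=0$, with $c$ outside the orbits of $a,d,e$. Only terms in $W'_{aa}W_{-a,d}$ and $W'_{a,-e}W_{ed}$ remain, and by (B) both must vanish.

Hence $\{d,e\}$ is a bond and $-e$ is not adjacent to $a$. Exchanging $d$ and $e$ gives the same for $-d$. So $\{a,b\}$ lies in other orbits and is not joined to $\{d,e\}$. Now (C) or (D) gives $W_{ab}\sim W_{aa}$, contradicting (B).

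It remains to see that every vertex of $U$ has a neighbour. This is now clear except for $-a$, where it follows from the entry $(-a,-b)$ of unitarity.

**The off-diagonal entries.** Suppose that $G$ contains no central vertex and no two opposite vertices. Then all bonds can be switched off, leaving a steep jump. But (H) for $K_{a,-a}$ makes all jumps flat, a contradiction.

By the degree bound, some $a\in U$ therefore has a central neighbour or two opposite neighbours, and its row is pure. By (B), (3.2) and the degree bound, all rows are pure. They have a common $\psi$ and $\lambda$, except possibly when $U=\{a,-a\}$ and all neighbours are central.

In that case let $\psi_\pm$ belong to the rows $\pm a$, with $a>0$. After a rotation we may assume that $0\in G$, and that $a>1$ if $r\in G$.

- If $a>1$, subtracting (F) for $c=\pm1$ gives $K_{a0}\propto K_{0a}$.
- If $a=1$, (F) for the row $0$ and $c=r$ gives $(c_1-c_2zz')(\psi_-\psi_+'-\psi_+\psi_-')=0$ with $c_1\ne0$.

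Thus $\psi_+\propto\psi_-$, and the signs of $\lambda$ agree by (2.8).

If $0,r\in G$, the constant $c$ in (3.2) vanishes for $J_{0r}$. When $U$ contains opposite vertices, their rows give independent terms $\sigma\mathbf I$ and $\sigma\mathbf O$. Otherwise, switching off the other bonds shows that $J_{0r}$ is steep.

All edges are now steep, and $\alpha=\pm1$ on $G$. For $a<c<d<b<a+N$ in four orbits of $G$, the entry $(a,c;-b,-d)$ reduces to (2.10), that is, to $\phi(a,b,c)=\phi(a,b,d)$. Cyclic shifts and the cocycle identity for $\phi$ show that $\phi$ is constant on $G$.

By (S3) and (S4) we may take the twist to be trivial. Normalizing $\psi=\omega$, we have
$$W_{ac}=\omega\,\theta_{ac}S_{ac},\qquad\theta_{ac}=\theta_{ca},\qquad\theta_{aa}\theta_{db}=\theta_{ad}\theta_{ab},\tag{3.3}$$
the last relation holding for $a\in U$ and three different orbits. We extend $\theta$ by $\theta_{a,c+N}=\lambda\theta_{ac}$.

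**The diagonal.** Fix $a\in U$ with $-r<a<0$, and write $w=W_{aa}$ and $p=p_a$. The entry $(a,c;c,-a)$ is linear in the diagonal of $K$, with one inhomogeneous term for each orbit adjacent to $a$.

First keep only the orbits $|e|<|a|$. Put
$$\ell_e=\frac{\theta_{ae}\theta_{a,-e}}{\theta_{aa}u_e},\qquad\Lambda=\sum_e\ell_e,\qquad\Lambda_c=\sum_{e<c}\ell_e+\Big(\frac{p_c-p^{-1}}{\kappa}-\delta_{c>0}\Big)\ell_c,$$
where $\ell_c=0$ unless $a<c<-a$. For $a<c<a+N$ with $c\ne-a$, the entry reads
$$\begin{aligned}&\langle c-a\rangle_{x/y}wk'_c-\langle-a-c\rangle_{x/y}w'k_c-\langle c-a\rangle_{xy}wk'_a-\langle c+a\rangle_{xy}w'k_{-a}\\&\qquad=\theta_{aa}\,\omega\omega'z'\Big(\frac{xy\,\Lambda}{1-xy}+\Lambda_c\Big).\end{aligned}\tag{3.4}$$
A particular solution is $k_c=-(1+p^{-1})(x^2\Lambda+\omega\Lambda_c)$ for $a\le c<a+N$. The homogeneous solutions are given by (H).

For the row $-a$ the equation has the same form with $x$ and $y$ exchanged. The orbits $|e|>|a|$ are treated by rotation, and they contribute no jumps at positions $j<|a|$.

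Thus, for $j<|a|$, the first component of $J_j$ is $\omega(1+p^{-1})(\Lambda_{-j}-\Lambda_{-j-1})$ plus a multiple of $w$. Crossing fixes the second component. With $h_d=u_d\theta_{ad}\theta_{a,-d}/\theta_{aa}$ we obtain, for every $a\in U$,
$$\begin{aligned}j<|a|:&\quad J_j=\omega(t\mathbf E+c\,\sigma_a\mathbf I_p),&t&=-\tfrac{p}{p-1}\big[(p_j-p^{-1})h_j+(p-p_{j+1})h_{j+1}\big],\\j\ge|a|:&\quad J_j=\omega(t\mathbf E+c\,\sigma_a\mathbf O_p),&t&=\tfrac{p}{p-1}\big[(1-p^{-1}p_{j+1}^{-1})h_{j+1}+p_j(p-p_j)h_j\big].\end{aligned}\tag{3.5}$$
The constants $c$ depend on $j$, and $h_{|a|}$ has coefficient zero.

At a position between the orbits of two vertices of $U$, both lines of (3.5) apply. There the constants $c$ vanish and the two values of $t$ agree. Between two single indices there is no jump: by (E) it would be $\sim K_{ab}$ for every off-diagonal entry, contrary to (B).

**The ends.** Suppose that the non-central part of $G$ is $\{b\le|a|\le b'\}$ and lies in $U$. By (3.4) and (H), $k_a$ has order at least $0$ at $x=0$ for $b\le a\le b'$, and $k_{-a}$ has order at least $1$. The inner diagonal entries have order at least $0$ and the outer ones at least $-1$. This determines the terms that occur in $M_{b,1-b}$. Write $J_{b-1}$ as in (3.5) for the row $b$.

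Suppose that $l=b-1$ is single, and put $c=u_b\tilde\theta$. Column $l$ of $M_{b,-l}$ is proportional to $v=\tilde\theta e_{-b}-u_b^2\theta_{bb}e_b$. So (M) gives $Kv=k_lv$, that is,
$$\tilde\theta^2=\theta_{bb}\theta_{-b,-b},\qquad\tilde\theta\,W_{eb}=\theta_{bb}W_{e,-b}\quad(|e|\ne b).\tag{3.6}$$
The case $e=0$ shows that $0\notin G$. Rotation gives the corresponding relations at $b'$.

**Two non-central orbits and no central vertex.** Let $a\in U$ be adjacent to $\pm b$.

If neither of $\pm b$ is in $U$, then $G=\{a,b,-b\}$. Switching off all bonds leaves one steep jump, so all constants $c$ in (3.5) vanish. This is type V.

If $b\in U$, the row $a$ gives $t\ne0$ at the position next to the orbit of $b$ on the side of $a$. The row $b$ must give the same value. So the orbits are consecutive and $b$ is adjacent to $-a$.

If $U=\{a,b\}$, we can switch off everything except $\{a,-b\}$ and $\{-a,b\}$. These would be opposite steep edges with $0$ and $r$ single, which Section 3.1 excludes.

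Hence, by the degree bound, all four vertices are in $U$. Equation (3.6) and its rotation give $\theta_{ee}=\theta_e^2$ and $\theta_{ec}=g\theta_e\theta_c$ for $|e|\ne|c|$, and they fix the end jumps. Comparing the two values of $t$ gives (3.1), with $J_j$ multiplied by $g^2$. If $p_a\ne p_b$, (A) gives $g^2=1$. This is type I(a) or I(b).

**The remaining graphs.** Here (3.3) gives $\theta_{ac}=\theta_a\theta_c$. When $U=\{a,-a\}$, we also use the equality of the values of $t$ that the two rows give next to a central vertex. Thus $h_d=\eta_d$.

Put $D_j=\eta_{j+1}(p_{j+1}^{-1}-1)-\eta_j(p_j-1)$. At a position between two rows with weights $p$ and $\tilde p$, (3.5) gives
$$t=\eta_{j+1}-\eta_j+\frac{pD_j}{p-1}=\eta_{j+1}-\eta_j-\frac{D_j}{\tilde p-1}.$$
Hence $D_j=0$, which is (3.1). So either all non-central $\eta_j$ vanish, or the non-central part of $G$ is a set $\{b\le|a|\le b'\}$.

In the first case, switch off all bonds other than $\{0,r\}$. The result has only steep jumps, so all constants $c$ vanish. Suppose that $0\in G$.

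- If $G$ meets only two orbits, we can arrange $p_0=1$ by (S3).
- Otherwise take a non-central $a\in G$ and a vertex $e\in G$ in a third orbit, with $e=r$ if possible. The entry $(a,-e)$ of unitarity gives $t=-p_0\eta_0$ at position $0$. This agrees with (3.5) only if $p_0=1$.

The vertex $r$ is treated by rotation, and we obtain type I(c).

In the second case, if $b-1$ is single, (3.6) gives $c=\eta_b$. Otherwise $b=1$ and $0\in G$. With $p=p_1$, and up to a factor and an additive scalar, $M_{1,0}$ equals
$$\begin{aligned}B={}&-cE_{01}+\frac{p_0c}{u_1}E_{-1,0}+u_1\theta_1^2E_{0,-1}-p\theta_1^2E_{10}\\&+\theta_0\theta_1\Big(pE_{11}-E_{-1,-1}+\frac{(p_0-1)p}{p-1}E_{00}\Big).\end{aligned}\tag{3.7}$$
If $G$ meets a third orbit, (M) forces $B$ to annihilate $\theta=(\theta_{-1},\theta_0,\theta_1)^T$. This gives $c=p_0\eta_1$, and also $\eta_0=(1-p^{-1})\eta_1$ if $p_0=-1$. If there is no third orbit, arrange $p_0=1$; the entry $(1,1)$ of $[K,B]$ then gives $c=\eta_1$.

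Together with (3.5) and rotation, this gives type I(a), and the list is complete.

## 4 Conclusion

The twist acts as a selection rule on the K-matrices. Diagonal solutions exist for every twist. Types II–IV require (2.10), while types I and V require a twist by signs with constant $\phi$ on their non-single indices. For a generic twist, type V disappears and type I involves only one non-central orbit. For the graded models, a type-I solution involves at most one odd orbit or at most one even orbit.

For Jimbo's model, the $(n+2)$-parameter family of [5] corresponds to type I(a) with $b=1$, $b'=n$ and one sign of $\lambda$. The block-diagonal families of [4, 5] are type II with $l=0$. The matrices conjectured in [7] are type III without edges, and they are thereby proved for all $n\ge2$. The diagonal matrix stated in [5] for even $n$ has its jump at position $n-1$, and it solves the RE only when $q^{2n-4}=1$.

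The theorem does not cover $n=1$, $q^4=1$, $\xi=1$, resonant twists or non-invertible matrices. Non-resonance is used only in (B), (C) and (3.2), which is where an extension to all twists would start.

## Appendix A. Verification of the solutions

All listed matrices are invertible. For types II and IV this follows from (2.11). Types III, V and I(c) reduce to types II or III when bonds are switched off. For I(a) and I(b), the leading terms at $x=0$ form an invertible monomial matrix in a suitable basis $x^{-w(a)}e_a$.

Let $\Delta(x,y)$ be the difference of the two sides of (2.6).

### A.1 Types II–V

These matrices satisfy (2.7) by (2.8), and they are scalar at $x=\pm1$. They are unitary: use (H) and (2.11), and for type V also the residue of (3.4) at $xy=1$.

Consequently $\Delta$ has no poles at $xy=1$ or $xy=\xi$, and there is trivially none at $x=y$. At $x=\xi y$, both sides have the same residue, a multiple of $\gamma(x)K(y)K(1/y)\,\Omega\Omega^T$. By (2.5), $\Delta$ vanishes at $x=\pm1$ and at $y=\pm1$. Hence $D=\Delta/(\omega\omega')$ is a Laurent polynomial.

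Let $w$ be odd and non-decreasing, with $w(a+N)=w(a)+1$. In the basis $x^{-w(a)}e_a$, the matrix $\check R^{\pm1}$ is bounded at $0$ and $\infty$. Suppose that all exponents of $x^{w(a)+w(b)}K_{ab}$ lie in $[m,m+d]$. Then those of $D$ lie in $[m,m+d-2]$ in each variable.

The exponent $m$ in $y$ is absent if $K$ commutes with all $M_{ce}$ having $w(c)+w(e)=m$. For $d=2$, this condition therefore proves the RE.

We obtain $d=2$ from the following choices, with $w$ strictly increasing except where stated.

- **Type II.** Take $w(a+r)=w(a)+\frac12$ for $-l\le a\le l$, and $w=\frac14$ on $(l,r-l)$.
- **Type III with at most one edge $\{a,c\}$.** Take $w(j)<\frac14<w(j+1)$ and $w(c)-w(a)=\frac12$. If $a$ and $c-r$ have opposite signs, take $w$ constant on $[-|a|,|a|]$ and on $[|c|,N-|c|]$.
- **Type IV.** Take $w$ constant on $[-l,l]$, on $(l',N-l')$ and on each couple.

The operators to be checked are generated by three kinds of operator.

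1. The diagonal operators $L_{cc}\bar L_{ee}$, for a leading entry $K_{ce}$. They commute with $K$ by the conditions on the weights and by (2.10).
2. Matrix units joining indices with equal diagonal entries of $K$. Each of those that occur commutes with $K$ separately.
3. For a couple $\{j,i\}$ with $i=j+1$, the operator $p_j^{-1}E_{ji}-\alpha_{ji}u_ju_i^{-1}E_{-i,-j}$ and its counterpart under transposition. They commute with $K$ because its edges are proportional to $(1,-p_j)$ and $u_i^2=p_j^2u_j^2$.

For type III with several edges, only the terms bilinear in two edges remain. They occur in entries (2.9) on four different orbits. Those in (D) vanish because the edges are compatible and cross. Those with rows on one edge and columns on the other vanish because both pairs are multiples of $\omega\mathbf E$.

For type V, take the trivial twist and $w(a)=a/N$, so that $m=0$ and $d=3$. The extreme exponents occur only in $K_{a,-a}$, and $M_{a,-a}$ is scalar. The same holds at $y=\infty$, and $\check R\Delta(x,y)=-\Delta(y,x)\check R$. Hence $D$ has no integer exponents. This kills every entry in which the row and column indices of one tensor factor are opposite.

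The terms involving only one of $\theta_{ab},\theta_{a,-b}$ vanish by type III. What remains, for $|c|\ne|a|$, are the entries
$$(a,c;c,-a),\qquad(c,a;-a,c),\qquad(a,a;-c,c),\qquad(c,-c;-a,-a).$$
The first two vanish by (3.4) and transposition. The last two form pairs with them, because $\Delta$ satisfies (2.7) in its second tensor factor. To see this, note that (2.5) gives $\check RK_1(x)\check R\,\Omega_{23}=\check R_{12}\check R_{23}W_{12}$. The Yang–Baxter equation then turns $\check R_{23}(z^2)$ on the left into $\check R_{12}(z^2)$ acting on $W$.

### A.2 Type I

By (S4) the twist is trivial. Variant (c) is a limit of (a) with $b=1$ and $b'=n$: keep the required $\theta_a$ fixed and let the others tend to zero. It remains to treat (a) and (b).

For each position $j$ we exhibit an operator that commutes with $K$. Its part of highest degree is
$$g_j=L_{j+1,j+1}\bar L_{-j-1,-j},$$
a combination of $E_{j+1,j}$ and $E_{-j,-j-1}$ with non-zero coefficients.

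**Between single indices.** We take $g_j$ itself, which is the operator $M_{j+1,-j}$ for an array $m$ with one non-zero entry.

**At an interior position of (a).** Put $i=j+1$ and write $K=\omega\Theta+h$. Here $\Theta_{a,-c}=u_c\theta_a\theta_cS_{ac}$ for all $a,c$, and $h$ is diagonal. By (3.1), $h_j=h_i$ and $h_{-j}=h_{-i}$. One finds
$$M_{i,-j}=u_j\theta_j\theta_i(1+C_j+C_{-j-1}),$$
where
$$C_j=\chi\Big(\frac{e_i^*}{\theta_i}-\frac{e_j^*}{\theta_j}\Big),\qquad C_{-j-1}=\Big(\frac{e_{-j}}{u_j\theta_j}-\frac{e_{-i}}{u_i\theta_i}\Big)\chi^*,$$
$$\chi=(1-p_j^{-1})\theta_je_j+(p_i-1)\theta_ie_i,\qquad\chi^*=(p_j-1)u_j\theta_je_{-j}^*+(1-p_i^{-1})u_i\theta_ie_{-i}^*.$$
Multiplication gives $C_j\Theta=\Theta C_{-j-1}=(1-z)\chi\chi^*/\kappa$. By (3.1) these formulas are invariant under $j\to-j-1$, so also $C_{-j-1}\Theta=\Theta C_j$. Thus $K$ commutes with $M_{i,-j}$.

**At the interior position of (b).** The diagonal of this operator is multiplied by $g$. The two diagonal $2\times2$ blocks of $K$ are affine functions of those of the operator. The off-diagonal blocks intertwine them, because $1-\sigma_b=p_b(\sigma_b-z)$.

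**At an end with $l=b-1$ single.** The operator $M_{b,-l}$ has the form $ve_l^*+e_{-l}v^*$. The relations (3.6) hold and give $Kv=k_lv$. Their transposes give $v^*K=k_lv^*$.

**At an end with $\theta_0\ne0$.** The matrix (3.7) annihilates both $\theta$ and the row vector $\theta^*=(u_1\theta_1,\theta_0,\theta_{-1}/u_1)$. This settles all entries of $[K,B]$ outside the block $\{-1,0,1\}$. On that block, $K/\omega$ is a scalar plus
$$\sigma_1\theta\theta^*-\frac{\theta_0(1-z)}{(1+p_1)\theta_1}\,B,$$
which commutes with $B$. The other end follows by rotation.

In every case, the operators $M_{eg}$ with smaller indices are scalars or act only on single indices, apart from scalar diagonal parts. They commute with $K$ too.

On two sites, $M_{cd}$ acts as $\sum M_{eg}\otimes L_{ce}\bar L_{gd}$. By the Yang–Baxter equation, both sides of (2.6) intertwine these operators. The ratio of the two sides therefore commutes with them, and it remains to show that their commutant is scalar.

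Let $x,y\to0$ at a fixed ratio. After rescaling, the operators tend to $1\otimes g_j+s\,g_j\otimes H_j$, with $H_j$ diagonal and invertible. A generically non-scalar commutant would give a commuting series $X_0+sX_1+\cdots$ with $X_0$ non-scalar.

The $g_j$ generate all matrices, since their products include every $E_{a+2,a}$ and hence every matrix unit. So $X_0=X\otimes1$. At first order in $s$, take a diagonal entry of the second factor at an index outside $\{\pm j,\pm(j+1)\}$. This gives $[X,g_j]=0$ for every $j$, so $X_0$ is scalar, a contradiction.

The two sides of (2.6) are therefore proportional. They have equal determinants, so the factor is constant. Their residues at $x=y$ agree, so it equals $1$. This completes the proof of the theorem.
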